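\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.07in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\germ}{\leq_{\mathrm{germ}}}

\title{\bf Transience and recurrence of sets for branching random walk via concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hutchcroft's theorem (AIHP 2022) that recurrence of a set for a
branching random walk is preserved when the offspring distribution increases in the germ order,
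and that transience is preserved when it decreases. The earlier proofs analyze a truncated
recursion for generating functions. We show that it is enough to multiply hitting probabilities
by a constant: by concavity, a single induction then compares the two processes. The same argument
shows that supercritical offspring distributions with equal means and finite variances have the
same transient sets and the same recurrent sets.
\end{abstract}

\section{Introduction}

Fix a countable set $S$ and a transition matrix $P$ on $S$. An \emph{offspring distribution} is a
probability measure $\mu$ on $\{0,1,\ldots\}$; we denote its mean by $\bar\mu\in[0,\infty]$. In the
\textbf{branching Markov process} with offspring distribution $\mu$, every particle of generation
$n$ has a $\mu$-distributed number of children, and each child of a particle at $x$ is placed at
$y$ with probability $P(x,y)$, all of these choices being independent. The children form generation
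$n+1$. Let $B_n(y)$ be the number of particles of generation $n$ at $y$, and let $\bP_x^\mu$ be the
law of the process when generation $0$ is one particle at $x$. Branching random walk on a graph is
a special case. So is its space-time version, and the results below therefore cover space-time sets.

Let $\Omega_\infty$ be the event that no generation is empty. Its probability
$p_\mu=\bP_x^\mu(\Omega_\infty)$ does not depend on $x$, and is positive when $\mu$ is
\textbf{supercritical}, that is, when $\bar\mu>1$ \cite[Chapter 5]{LP}. The number of visits to a
set $A\subseteq S$ is $L(A)=\sum_{n\geq0}\sum_{y\in A}B_n(y)$. Following \cite{H}, we call $A$
\begin{align*}
&\text{$\mu$\textbf{-transient} if} &&\bP_x^\mu(L(A)=\infty)=0 \text{ for all $x\in S$, and}\\
&\text{$\mu$\textbf{-recurrent} if} &&p_\mu>0\text{ and }
\bP_x^\mu(L(A)=\infty\mid\Omega_\infty)=1 \text{ for all $x\in S$.}
\end{align*}
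This note gives a short proof of Hutchcroft's comparison theorem for these two properties. Its
most easily stated case involves only the means.

\begin{theorem}[{\cite[Theorem 1.1]{H}}]\label{thm:mean}
Suppose that $1<\bar\mu<\bar\nu\leq\infty$, and let $A\subseteq S$. If $A$ is $\nu$-transient then
it is $\mu$-transient. If $A$ is $\mu$-recurrent then it is $\nu$-recurrent.
\end{theorem}

\textbf{The germ order.}
Write $\cP_\mu(t)=\sum_k\mu(k)t^k$ for the generating function of $\mu$. Johnson and Junge
\cite{JJ} studied the frog model by comparing generating functions on all of $[0,1]$. Building on
their work, Hutchcroft introduced the \textbf{germ order}, which asks for a comparison only near
$1$: one writes $\mu\germ\nu$ if there is an $\eps\in(0,1]$ such that
\begin{equation}\label{eq:germ}
\cP_\mu(t)\geq\cP_\nu(t)\qquad\text{for all }t\in[1-\eps,1].
\end{equation}
By monotone convergence, $(1-\cP_\mu(t))/(1-t)\to\bar\mu$ as $t\uparrow1$. Thus $\bar\mu<\bar\nu$
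implies $\mu\germ\nu$, and Theorem~\ref{thm:mean} is contained in the following statement, which is
the main theorem of \cite{H}.

\begin{theorem}[{\cite[Theorem 1.3]{H}}]\label{thm:germ}
Suppose that $\mu$ and $\nu$ are supercritical and that $\mu\germ\nu$, and let $A\subseteq S$. If
$A$ is $\nu$-transient then it is $\mu$-transient. If $A$ is $\mu$-recurrent then it is
$\nu$-recurrent.
\end{theorem}

\textbf{Earlier proofs.}
The obstacle to proving Theorem~\ref{thm:germ} by induction on the generation is that the natural
recursions evaluate the generating functions outside $[1-\eps,1]$. In \cite[Lemma 2.3]{H} this is
overcome by truncating the recursions at $1-\eps$. The truncated recursions must then be related
back to the processes. This is done by passing to a fixed point, restarting the iteration from the
set on which that fixed point equals $1-\eps$, and identifying the new iterates in terms of first
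entrances to this set. The resulting estimate is applied to the space-time process. Bertacchi and
Zucca \cite{BZ1} extended that proof to general multitype branching processes, and developed
applications in \cite{BZ2,BZ3}.

Here we rescale instead of truncating. Multiplying the hitting probabilities of the $\mu$-process
by $\eps$ brings them into the range where the hypothesis applies, and concavity makes them a
subsolution of the recursion for the $\nu$-process. None of the constructions just described is
then needed.

Several ingredients have precedents. The inequality \eqref{eq:compare} at which we arrive appears,
rearranged, in Hutchcroft's proof; what we simplify is its derivation. The closest method that we
recall is in Zhu's comparison of branching capacities for critical, finite-variance offspring
distributions \cite[Theorem 1.5]{Z}, where an inequality between rescaled generating functions is
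also carried through the recursion for hitting probabilities. Our last step, from a uniform lower
bound to an almost sure statement, is a standard use of L\'evy's zero--one law. A martingale
argument serves the same purpose in \cite[Section 3]{BZ1}, which extends a lemma of Moyal \cite{M}.

\medskip

We also get a direct proof of the variant that is used in \cite{H} to study limit sets.

\begin{theorem}[{\cite[Theorem 1.5]{H}}]\label{thm:variant}
Suppose that $\mu\germ\nu$. Let $A_1,A_2,\ldots\subseteq S$, and let $R$ be the event that
$L(A_i)=\infty$ for infinitely many $i$.
\begin{enumerate}
\item If $p_\mu>0$ and $\bP_x^\mu(R\mid\Omega_\infty)=1$ for all $x$, then $p_\nu>0$ and
$\bP_x^\nu(R\mid\Omega_\infty)=1$ for all $x$.
\item If $\bP_x^\nu(R)=0$ for all $x$, then $\bP_x^\mu(R)=0$ for all $x$.
\end{enumerate}
\end{theorem}

The condition $p_\mu>0$, without which the hypothesis of the first item would be vacuous, is left
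implicit in \cite{H}.

\section{Proof}

We work with the function
\[
\phi_\mu(s)=1-\cP_\mu(1-s)=\sum_{k\geq0}\mu(k)\bigl(1-(1-s)^k\bigr),\qquad s\in[0,1].
\]
This is the probability that a particle has at least one successful child, when its children
succeed independently with probability $s$. Like each term of the sum, $\phi_\mu$ is nondecreasing,
concave, and zero at $0$. If \eqref{eq:germ} holds, then
$\phi_\nu(\eps s)\geq\phi_\mu(\eps s)$ for $s\in[0,1]$, while
$\phi_\mu(\eps s)\geq\eps\phi_\mu(s)$ by concavity. Hence \eqref{eq:germ} implies that
\begin{equation}\label{eq:scale}
\phi_\nu(\eps s)\geq\eps\,\phi_\mu(s)\qquad\text{for all }s\in[0,1].
\end{equation}
This inequality holds on the whole interval, and so it can be iterated.

\begin{lemma}\label{lem:compare}
If \eqref{eq:scale} holds for some $\eps\in(0,1]$, then
\begin{equation}\label{eq:compare}
\bP_x^\nu(L(A)=\infty)\geq\eps\,\bP_x^\mu(L(A)=\infty)
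\qquad\text{for all $x\in S$ and $A\subseteq S$.}
\end{equation}
\end{lemma}

\begin{proof}
For a finite set of times $J\subseteq\{0,1,\ldots\}$, let $h_J^\mu(x)$ be the
$\bP_x^\mu$-probability that $A$ contains a particle at some time in $J$, and define $h_J^\nu$
likewise. We show by induction on $n$ that $h_J^\nu\geq\eps h_J^\mu$ whenever $J\subseteq[0,n)$.
For $n=0$ both sides vanish.

Let $J\subseteq[0,n+1)$ and put $K=\{j\geq0:j+1\in J\}\subseteq[0,n)$. If $0\in J$ and $x\in A$,
then $h_J^\nu(x)=1$ and there is nothing to prove. Otherwise, $A$ is occupied at a time in $J$
exactly when the process descended from some child of the initial particle occupies $A$ at a time
in $K$, counted from the birth of that child. The children do this independently, each with
probability $Ph_K(x)=\sum_yP(x,y)h_K(y)$. Thus $h_J(x)=\phi(Ph_K(x))$ for either offspring
distribution, and the induction hypothesis and \eqref{eq:scale} give
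\[
h_J^\nu(x)=\phi_\nu\bigl(Ph_K^\nu(x)\bigr)
\geq\phi_\nu\bigl(\eps Ph_K^\mu(x)\bigr)
\geq\eps\,\phi_\mu\bigl(Ph_K^\mu(x)\bigr)=\eps\,h_J^\mu(x).
\]
This completes the induction. Every generation is finite, so $L(A)=\infty$ exactly when $A$ is
occupied at arbitrarily large times. Taking $J=\{m,\ldots,n\}$ and letting first $n\to\infty$ and
then $m\to\infty$ therefore gives \eqref{eq:compare}.
\end{proof}

The only other tool we need is L\'evy's zero--one law \cite[Section 14.2]{W}: if $(\cF_n)$ is a
filtration and $E\in\sigma(\bigcup_n\cF_n)$, then $\bP(E\mid\cF_n)\to\mathbf 1_E$ almost surely.
We take $\cF_n=\sigma(B_0,\ldots,B_n)$.

\begin{proof}[Proof of Theorem~\ref{thm:germ}]
The statement about transience is immediate from \eqref{eq:compare}. Suppose that $A$ is
$\mu$-recurrent, and let $E=\{L(A)=\infty\}$. By \eqref{eq:compare},
$\bP_y^\nu(E)\geq\eps p_\mu$ for all $y\in S$. If $E$ holds for the process descended from any one
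particle of generation $n$, then it holds for the whole process. Hence
\[
\bP_x^\nu(E\mid\cF_n)\geq\eps p_\mu>0\qquad\text{whenever generation $n$ is nonempty.}
\]
The left side converges almost surely to $\mathbf 1_E$, so $E$ holds $\bP_x^\nu$-almost surely on
$\Omega_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variant}]
A finite union of sets is visited infinitely often exactly when one of the sets is, so
\[
R=\bigcap_{m\geq1}\bigcup_{n\geq m}\bigl\{L(A_m\cup\cdots\cup A_n)=\infty\bigr\}.
\]
The union is increasing and the intersection is decreasing. Applying \eqref{eq:compare} to
$A_m\cup\cdots\cup A_n$ and taking the two limits gives $\bP_x^\nu(R)\geq\eps\bP_x^\mu(R)$ for all
$x$, which proves the second item. Under the hypothesis of the first item we get
$p_\nu\geq\bP_y^\nu(R)\geq\eps p_\mu>0$ for all $y$, and the preceding proof applies with $E=R$.
\end{proof}

\section{Examples}

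The proof also applies in the following two settings, which lie outside the hypotheses of
Theorem~\ref{thm:germ}.

\begin{example}[Equal means]
The germ order was used only to obtain \eqref{eq:scale}, which is a weaker condition. Suppose that
$1<\bar\mu=\bar\nu<\infty$ and that $\nu$ has finite variance. The numbers
\[
a=\sum_{k\geq2}\mu(k)\qquad\text{and}\qquad b=\sum_{k\geq2}\binom k2\nu(k)
\]
are then positive and finite. The union of $k$ independent events of probability $s$ has
probability at least $ks-\binom k2s^2$, by Bonferroni's inequality. For $k\geq2$ it has probability
at most $(2s-s^2)+(k-2)s=ks-s^2$. With $\eps=\min\{1,a/b\}$, it follows that
\[
\phi_\nu(\eps s)\geq\eps\bigl(\bar\nu s-\eps bs^2\bigr)
\geq\eps\bigl(\bar\mu s-as^2\bigr)\geq\eps\,\phi_\mu(s)
\qquad\text{for all }s\in[0,1],
\]
so the conclusions of Theorems~\ref{thm:germ} and~\ref{thm:variant} hold. If $\mu$ also has finite
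variance, we may exchange $\mu$ and $\nu$. Thus \emph{two supercritical offspring distributions
with equal means and finite variances have the same transient sets and the same recurrent sets}.
For $\mu\neq\nu$ the germ order can hold in at most one direction, since a generating function is
determined by its values on an interval. The conclusion parallels the theorem of Pemantle and Peres
\cite{PP} on the polar sets of Galton--Watson trees, and Zhu's theorem \cite{Z} in the critical case.
\end{example}

\begin{example}[Inhomogeneous branching]
In the setting of Bertacchi and Zucca \cite{BZ1}, a particle at $x$ has children at a random finite
list of states $Y_1,\ldots,Y_N$, whose law $\mu_x$ is arbitrary. For $f:S\to[0,1]$ put
\[
\Phi_\mu f(x)=1-\bE_x^\mu\prod_{i=1}^N\bigl(1-f(Y_i)\bigr).
\]
Their germ order requires that, for some $\eps\in(0,1]$, we have $\Phi_\mu f\leq\Phi_\nu f$ for all
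$f:S\to[0,\eps]$. The function $t\mapsto\prod_i(1-tf(Y_i))$ equals $1$ at $0$ and has nonnegative
second derivative on $[0,1]$; this convexity is also recorded in \cite[Section 2.4]{BZ1}. Hence
\[
\Phi_\nu(\eps f)\geq\Phi_\mu(\eps f)\geq\eps\,\Phi_\mu f\qquad\text{for all }f:S\to[0,1].
\]
Since $\Phi_\nu$ is monotone, the proof of Lemma~\ref{lem:compare} applies with $\Phi f(x)$ in
place of $\phi(Pf(x))$. So \eqref{eq:compare} holds, and $\nu$-transient sets are $\mu$-transient.
If $\inf_x\bP_x^\mu(\Omega_\infty)>0$, then the proof of Theorem~\ref{thm:germ}, with this infimum
in place of $p_\mu$, shows that $\mu$-recurrent sets are $\nu$-recurrent. This recovers
\cite[Theorem 1.1]{BZ1}, with strong survival understood to hold from every starting state.
\end{example}

\end{document}
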